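\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\pdim}{\operatorname{proj\,dim}}
\newcommand{\Tor}[4]{\operatorname{Tor}_{#1}^{#2}(#3,#4)}
\newcommand{\Ext}[4]{\operatorname{Ext}^{#1}_{#2}(#3,#4)}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
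\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title{Tensor squares and persistence of homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avramov, Iyengar, Nasseh, and
Sather-Wagstaff on local rings $R$ over which the eventual vanishing of
$\Tor iRMM$ forces $M$ to have finite projective dimension. The main step is a
computation of the cohomology operators on the tensor square of a resolution.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative noetherian local ring. It is called
\emph{Tor-persistent} if the only finite (that is, finitely generated)
$R$-modules $M$ with $\Tor iRMM=0$ for $i\gg0$ are those of finite projective
dimension.

The main theorem of Avramov, Iyengar, Nasseh, and Sather-Wagstaff \cite{AINS}
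establishes this property whenever $R$ has a local homomorphism of finite flat
dimension to a quotient, by a regular sequence, of a ring $Q$ from one of eight
classes. These consist of complete intersections, Golod rings, and rings of small
codepth, small linking number, or small multiplicity. The precise statement is
Theorem~\ref{thm:main}, and the aim of this note is to prove all of it in a
simpler way.

The proof in \cite{AINS} has two parts. In the first, $Q$ is replaced by a ring
with no embedded deformation, which is then shown, class by class, to be
\emph{Tor-friendly}: no two modules of infinite projective dimension have bounded
Tor. The tools include DG algebra resolutions, multiplication tables for Koszul
homology, a vanishing theorem over trivial extensions, and a criterion of
\c Sega \cite{Se} that requires factoring polynomials into irreducibles. Shekhar
and Gupta \cite{SG} have since obtained many of these cases from a single argument
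with poles of Poincar\'e series, and Lyle and Monta\~no \cite{LM} treat rings of
small multiplicity by estimating lengths. We use both ideas, with proofs, in
Section~\ref{sec:recognizing}.

The second part of \cite{AINS} carries Tor-persistence from $Q$ to its quotient.
Support varieties reduce the problem to a single equation, and then a module with
constant Betti numbers is constructed and ruled out. We replace that part by the
following result, which puts no restriction on $Q$ or on its residue field.

\smallskip

\emph{Let $R$ be the quotient of a local ring $Q$ by a regular sequence and $M$ a
finite $R$-module with $\Tor iRMM=0$ for $i\ge1$. If $M\otimes_RM$ has finite
projective dimension over $Q$, then $M$ has finite projective dimension over $R$.}

\smallskip

This is Theorem~\ref{thm:square}; its proof takes half a page and handles all the
equations at once. It turns Tor-persistence into a question on the growth of Betti
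numbers, see Corollary~\ref{cor:criterion}, and Tor-friendliness is never needed.

Apart from textbook material and Gulliksen's finiteness theorem, we import only
results on rational Poincar\'e series, all published by 1994. They are stated in
\ref{ch:gengolod} and \ref{ch:structure}. Those in \ref{ch:structure} rest on
structure theory that \cite{AINS} also uses, and none of them concerns the
vanishing of $\Tor{}RMM$. References to numbered items in \cite{AINS} are to its
first arXiv version.

\section{Change of rings}
\label{sec:change}

Throughout the paper rings are commutative and noetherian. In this section and the
next one, $(R,\fm,k)$ is a local ring and $M$ is a finite $R$-module. We call
$\Tor{}RMM$ \emph{bounded} if $\Tor iRMM=0$ for $i\gg0$.

\begin{chunk}
\label{ch:betti}
The \emph{Betti numbers}, \emph{Poincar\'e series}, and \emph{curvature} of $M$ are
\begin{gather*}
\beta^R_n(M)=\rank_k\Tor nRMk\,,\qquad
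P^R_M(z)=\sum_{n\ge0}\beta^R_n(M)z^n\,,\\
\curv_RM=\limsup_{n\to\infty}\beta^R_n(M)^{1/n}\,.
\end{gather*}
Thus $\curv_RM\le1$ means that $P^R_M(z)$ converges for $|z|<1$.

Let $F$ be a minimal free resolution of $M$. If $\Tor iRMM=0$ for $i\ge1$, then
$F\otimes_RF$ is a minimal free resolution of $M\otimes_RM$, and so
\begin{equation}
\label{eq:square}
P^R_{M\otimes_RM}(z)=P^R_M(z)^2\,.
\end{equation}
\end{chunk}

The two lemmas below are standard; compare \cite[1.4 and 2.3]{AINS}.

\begin{lemma}
\label{lem:base}
Let $R\to S$ be a local homomorphism of finite flat dimension and $M_n$ the $n$th
syzygy of $M$. For $n\gg0$ the $S$-module $M'=S\otimes_RM_n$ has the following
properties.
\begin{enumerate}[\quad\rm(1)]
\item $\beta^S_i(M')=\beta^R_{i+n}(M)$ for $i\ge0$.
\item If $\Tor{}RMM$ is bounded, then $\Tor iS{M'}{M'}=0$ for $i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be the flat dimension of $S$ over $R$ and $G$ a minimal free resolution of
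$M_n$. When $n\ge s$ we have $\Tor iRS{M_n}=0$ for $i\ge1$, so $S\otimes_RG$ is a
minimal free resolution of $M'$. This gives (1).

In (2), take $n\ge s$ so large that $\Tor iR{M_n}{M_n}\cong\Tor{i+2n}RMM$ is zero
for $i\ge1$. Then $G\otimes_RG$ resolves $M_n\otimes_RM_n$, whence
\[
\Tor iS{M'}{M'}\cong\operatorname{H}_i(S\otimes_RG\otimes_RG)
\cong\Tor iRS{M_n\otimes_RM_n}=0\quad\text{for }i>s\,.
\]
Increasing $n$ by $j$ replaces $M'$ by its $j$th syzygy. For $j\ge s$ the vanishing
therefore holds for all $i\ge1$.
\end{proof}

\begin{chunk}
\label{ch:deformation}
A \emph{deformation} $R\twoheadleftarrow Q$ is a surjection of local rings whose
kernel is generated by a $Q$-regular sequence, possibly empty. Deformations are
closed under composition.
\end{chunk}

\begin{lemma}
\label{lem:deformation}
Let $R\twoheadleftarrow Q$ be a deformation.
\begin{enumerate}[\quad\rm(1)]
\item If $\Tor{}RMM$ is bounded, then so is $\Tor{}QMM$.
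\item One has $\curv_RM\le1$ if and only if $\curv_QM\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction we may assume $R=Q/(f)$ with $f$ regular. For each $R$-module $N$ the
change-of-rings spectral sequence then has two rows, and gives exact sequences
\[
\Tor{n-1}RMN\to\Tor nQMN\to\Tor nRMN\to\Tor{n-2}RMN\,.
\]
Taking $N=M$ proves (1). Taking $N=k$ gives coefficientwise inequalities
\[
P^Q_M(z)\preccurlyeq(1+z)P^R_M(z)
\quad\text{and}\quad
P^R_M(z)\preccurlyeq P^Q_M(z)/(1-z^2)\,,
\]
and these prove (2).
\end{proof}

\section{Deformations and tensor squares}
\label{sec:squares}

The main step of the paper is the following result.

\begin{theorem}
\label{thm:square}
Let $R\twoheadleftarrow Q$ be a deformation and assume $\Tor iRMM=0$ for $i\ge1$.

If $\pdim_Q(M\otimes_RM)$ is finite, then so is $\pdim_RM$.
\end{theorem}

We prove it in \ref{pf:square}, after recalling the one construction that is needed.

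\begin{chunk}
\label{ch:operators}
Write $R=Q/(f_1,\dots,f_c)$, where $f_1,\dots,f_c$ is a regular sequence. Let
$(F,\partial)$ be a minimal free resolution of a finite $R$-module $N$. Lift $F$ to
a graded free $Q$-module $\wt F$ and $\partial$ to an endomorphism $\wt\partial$ of
degree $-1$. Since $\partial^2=0$, there are endomorphisms $t_1,\dots,t_c$ of
$\wt F$, of degree $-2$, such that
\[
\wt\partial^{\,2}=f_1t_1+\dots+f_ct_c\,.
\]
Eisenbud \cite[\S1]{Ei} shows that the maps $\chi_j=\Hom_Q(t_j,k)$ on
\[
\Hom_Q(\wt F,k)=\Hom_R(F,k)=\Ext{}RNk
\]
commute and are independent of the choice of $\wt F$, $\wt\partial$, and the $t_j$.
They make $\Ext{}RNk$ a graded module over the polynomial ring
$A=k[\chi_1,\dots,\chi_c]$, with variables of degree $2$.

If $\pdim_QN$ is finite, then the $A$-module $\Ext{}RNk$ is finite. This is
Gulliksen's theorem \cite{Gu}. See also \cite[9.1.4]{Av:barca}, and \cite{AS} for
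the agreement, up to sign, of the various constructions of the operators.
\end{chunk}

\begin{chunk}\emph{Proof of Theorem} \ref{thm:square}.
\label{pf:square}
We may assume $M\ne0$. Apply \ref{ch:operators} with $N=M$, and set $E=\Ext{}RMk$
and $L=M\otimes_RM$.

The minimal free resolution $F\otimes_RF$ of $L$ lifts to $\wt F\otimes_Q\wt F$, with
\[
D(x\otimes y)=\wt\partial x\otimes y+(-1)^{|x|}x\otimes\wt\partial y
\]
lifting the differential. The mixed terms in $D^2$ cancel, leaving
\[
D^2=\wt\partial^{\,2}\otimes1+1\otimes\wt\partial^{\,2}
=\sum_{j=1}^cf_j\,(t_j\otimes1+1\otimes t_j)\,.
\]
Thus $\Ext{}RLk$ is $E\otimes_kE$, with $\chi_j$ acting as
$\chi_j\otimes1+1\otimes\chi_j$. As $\pdim_QL$ is finite, this $A$-module is finite.
Its reduction modulo $(\chi_1,\dots,\chi_c)$, namely
\[
C=(E\otimes_kE)\big/
\operatorname{span}_k\{\chi_ja\otimes b+a\otimes\chi_jb\mid a,b\in E,\ 1\le j\le c\}\,,
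\]
therefore has finite rank over $k$.

Let $\sigma\colon E\to E$ be multiplication by $(-1)^{\lfloor n/2\rfloor}$ in degree
$n$. It satisfies $\sigma\chi_j=-\chi_j\sigma$, so the automorphism $1\otimes\sigma$
of $E\otimes_kE$ sends
\[
\chi_ja\otimes b+a\otimes\chi_jb
\quad\text{to}\quad
\chi_ja\otimes\sigma b-a\otimes\chi_j\sigma b\,.
\]
The elements on the right are the defining relations of $E\otimes_AE$. Hence
$E\otimes_AE$ is isomorphic to $C$ as a vector space, and so has finite rank.

As $E^0\ne0$, there is an $A$-linear surjection $E\to k$. Thus $E\otimes_Ak$ is a
quotient of $E\otimes_AE$ and has finite rank, so $E$ is a finite $A$-module by the
graded Nakayama Lemma. It follows that
\[
\Supp_AE=\Supp_A(E\otimes_AE)\subseteq\{(\chi_1,\dots,\chi_c)\}\,.
\]
Therefore $E$ has finite rank over $k$, which means that $\pdim_RM$ is finite.
\qed
\end{chunk}

\begin{remark}
\label{rem:square}
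For regular $Q$ the hypothesis on $M\otimes_RM$ is automatic, and one recovers the
Tor-persistence of complete intersections, known from Avramov and Buchweitz
\cite{AB}. The idea of studying Tor-independent modules through the resolution of
their tensor product is taken from Miller \cite{Mi}. The diagonal action of the
operators also underlies the description of supports of tensor products by Iyengar,
Pollitz, and Sanders \cite{IPS}.
\end{remark}

\begin{chunk}
\label{ch:conditions}
To apply the theorem we consider two conditions on a local ring $Q$. Each is to hold
for every finite $Q$-module $N$.
\begin{enumerate}
\item[(G1)] If $\Tor{}QNN$ is bounded, then $\curv_QN\le1$.
\item[(G2)] If $\curv_QN\le1$, then $\pdim_{Q'}N$ is finite for some deformation
$Q\twoheadleftarrow Q'$.
\end{enumerate}
\end{chunk}

\begin{corollary}
\label{cor:criterion}
Let $R\to R'$ be a local homomorphism of finite flat dimension and
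$R'\twoheadleftarrow Q$ a deformation.

If $Q$ satisfies \emph{(G1)} and \emph{(G2)}, then $R$ is Tor-persistent.
\end{corollary}

\begin{proof}
Suppose $\Tor{}RMM$ is bounded. Let $M'$ be the $R'$-module given by
Lemma~\ref{lem:base}. It satisfies $\Tor i{R'}{M'}{M'}=0$ for $i\ge1$, and it
suffices to show that $\pdim_{R'}M'$ is finite. Set $L=M'\otimes_{R'}M'$.

Lemma~\ref{lem:deformation}(1) and (G1) yield $\curv_QM'\le1$. Applying in turn
Lemma~\ref{lem:deformation}(2), formula \eqref{eq:square}, and
Lemma~\ref{lem:deformation}(2) again, we get
\[
\curv_{R'}M'\le1\,,\qquad\curv_{R'}L\le1\,,\qquad\curv_QL\le1\,.
\]
By (G2) there is a deformation $Q\twoheadleftarrow Q'$ with $\pdim_{Q'}L$ finite.
Now apply Theorem~\ref{thm:square} to $M'$ and the composed deformation
$R'\twoheadleftarrow Q'$.
\end{proof}

\section{Recognizing the growth conditions}
\label{sec:recognizing}

In this section $Q$ is a local ring with residue field $k$, and $N$ is a finite
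$Q$-module. We give three elementary tests for the conditions in \ref{ch:conditions}.

\begin{chunk}
\label{ch:gengolod}
Let $Q\langle X\rangle$ be an acyclic closure of $k$ and $\varepsilon_i$ the number
of its variables of degree $i$. The ring $Q$ is \emph{generalized Golod} if for some
$q\ge1$ the DG subalgebra $Q\langle X_{\le q}\rangle$ admits a trivial Massey
operation. The case $q=1$, where this subalgebra is the Koszul complex, gives the
Golod rings.

All we use about such rings is a theorem of Avramov \cite[1.4 and 1.5]{Av:golod}.
With $h_i=\rank_k\operatorname{H}_i(Q\langle X_{\le q}\rangle)$, the power series
\begin{equation}
\label{eq:denominator}
d(z)=\Big(1-\sum_{i\ge1}h_iz^{i+1}\Big)\prod_{2\le2i\le q}(1-z^{2i})^{\varepsilon_{2i}}
\end{equation}
lies in $\BZ[z]$, and so does $d(z)P^Q_N(z)$ for every finite $Q$-module $N$.
\end{chunk}

The next result and its proof are due to Shekhar and Gupta \cite[3.2 and 3.4]{SG}.

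\begin{proposition}
\label{prop:G1}
If $Q$ is generalized Golod, then it satisfies \emph{(G1)}.
\end{proposition}

\begin{proof}
Suppose that $\Tor{}QNN$ is bounded and that $P^Q_N(z)$ has radius of convergence
$\rho<1$. Passing to a syzygy does not change $\rho$, so we may assume
$\Tor iQNN=0$ for $i\ge1$.

The series $P^Q_N(z)$ is rational, so $\rho>0$ and there is a pole of absolute value
$\rho$. Since $|P^Q_N(z)|\le P^Q_N(|z|)$ for $|z|<\rho$, the number $\rho$ is itself
a pole. By \eqref{eq:square} and \ref{ch:gengolod} the product $d(z)P^Q_N(z)^2$ is a
polynomial, so $\rho$ is a multiple root of $d(z)$.

The second factor in \eqref{eq:denominator} has no zeros with $|z|<1$. Thus the
first factor, $w(z)=1-\sum_{i\ge1}h_iz^{i+1}$, converges for $|z|<1$ and satisfies
$w(\rho)=0=w'(\rho)$. But $w(\rho)=0$ forces some $h_i$ to be positive, and then
$w'(\rho)<0$.
\end{proof}

\begin{proposition}
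\label{prop:G2}
If there is a deformation $Q\twoheadleftarrow Q'$ such that the Poincar\'e series of
every finite $Q'$-module is rational with no pole at $1$, then $Q$ satisfies
\emph{(G2)}.
\end{proposition}

\begin{proof}
If $\curv_QN\le1$, then $P^{Q'}_N(z)$ converges for $|z|<1$, by
Lemma~\ref{lem:deformation}(2). By hypothesis it has a finite limit as $z$ increases
to $1$. Its coefficients are non-negative integers, so almost all of them are zero.
\end{proof}

In the next proof, inequality \eqref{eq:lower} comes from Gasharov and Peeva
\cite[2.2]{GP} and inequality \eqref{eq:upper} from Lyle and Monta\~no
\cite[4.1]{LM}.

\begin{proposition}
\label{prop:short}
If $Q$ is Cohen-Macaulay with $\mult Q\le7$ and $\edim Q-\depth Q\ge4$, and $k$ is
infinite, then $Q$ satisfies \emph{(G1)} and \emph{(G2)}.
\end{proposition}

\begin{proof}
It suffices to show that if $\pdim_QN$ is infinite, then $\curv_QN\ge2$ and
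$\Tor{}QNN$ is unbounded.

As $k$ is infinite, the quotient $S$ of $Q$ by a suitable maximal regular sequence
has length $\mult Q$; see \cite[14.13, 14.14, and 17.11]{Ma}. Also,
$\edim S\ge\edim Q-\depth Q\ge4$. By Lemma~\ref{lem:base} we may replace $Q$ by $S$.
The maximal ideal $\fn$ of $Q$ then satisfies
\[
\rank_k(\fn/\fn^2)\ge4\quad\text{and}\quad\length(\fn^2)\le7-1-4=2\,.
\]

Let $F$ be a minimal free resolution of $N$. Set $b_n=\rank F_n$, and for $n\ge1$
let $N_n=\partial(F_n)\subseteq\fn F_{n-1}$. The differential induces an exact
sequence
\[
F_{n+1}/\fn F_{n+1}\lra\fn F_n/\fn^2F_n\lra\fn N_n/\fn^2N_n\lra0\,.
\]
Since $\fn N_n$ lies in $\fn^2F_{n-1}$, counting lengths gives
\begin{equation}
\label{eq:lower}
4b_n\le b_{n+1}+2b_{n-1}\quad\text{for }n\ge1\,.
\end{equation}
The positive integers $b_n$ cannot decrease forever, so $b_m\ge b_{m-1}$ for some
$m\ge1$. By induction, \eqref{eq:lower} yields $b_{n+1}\ge2b_n$ for all $n\ge m$.
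In particular, $\curv_QN\ge2$.

Suppose $\Tor{}QNN$ is bounded. For $n\gg0$ both of the maps
\[
N_n\otimes_QN_n\lra F_{n-1}\otimes_QN_n\lra F_{n-1}\otimes_QF_{n-1}
\]
are injective: the first has kernel $\Tor1Q{N_{n-1}}{N_n}\cong\Tor{2n}QNN$, and the
second is injective because $F_{n-1}$ is free. The source needs $b_n^2$ generators
and its image lies in $\fn^2(F_{n-1}\otimes_QF_{n-1})$, so
\begin{equation}
\label{eq:upper}
b_n^2\le2b_{n-1}^2\quad\text{for }n\gg0\,.
\end{equation}
This contradicts $b_n\ge2b_{n-1}>0$.
\end{proof}

\section{Classes of Tor-persistent rings}
\label{sec:main}

We now prove \cite[Theorem 5.1]{AINS}. The terminology is recalled in \ref{ch:terms}.

\begin{theorem}
\label{thm:main}
Let $R\to R'$ be a local homomorphism of finite flat dimension and
$R'\twoheadleftarrow Q$ a deformation. The ring $R$ is Tor-persistent in each of the
following cases.
\begin{enumerate}[\quad\rm(a)]
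\item $\edim Q-\depth Q\le3$.
\item $Q$ is Gorenstein with $\edim Q-\depth Q=4$.
\item $Q$ is a Cohen-Macaulay almost complete intersection in which $2$ is a unit,
and $\edim Q-\depth Q=4$.
\item $Q$ is a complete intersection.
\item $Q$ is one link from a complete intersection.
\item $Q$ is Gorenstein and two links from a complete intersection.
\item $Q$ is Golod.
\item $Q$ is Cohen-Macaulay with $\mult Q\le7$.
\end{enumerate}
\end{theorem}

The proof is given in \ref{pf:main}.

\begin{chunk}
\label{ch:terms}
Write $\wh Q\cong P/J$, with $P$ a complete regular local ring and
$\edim P=\edim Q$. The ring $Q$ is a \emph{complete intersection}, respectively an
\emph{almost complete intersection}, if the minimal number of generators of $J$
exceeds its height by $0$, respectively by $1$.

Two ideals $I$ and $I'$ of $P$ are \emph{linked} if $I=(K:I')$ and $I'=(K:I)$ for an
ideal $K\subseteq I\cap I'$ generated by a regular sequence. The ring $Q$ is
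\emph{$s$ links from a complete intersection} if, in some presentation as above,
$s$ successive links lead from $J$ to an ideal generated by a regular sequence.
\end{chunk}

\begin{chunk}
\label{ch:structure}
Let $Q$ be a complete local ring with algebraically closed residue field that
satisfies one of (a) through (g). We use two known facts.
\begin{enumerate}[\quad\rm(1)]
\item The ring $Q$ is generalized Golod.
\item There is a deformation $Q\twoheadleftarrow Q'$ such that the Poincar\'e series
of every finite $Q'$-module is rational with no pole at $1$.
\end{enumerate}

In cases (a), (b), (e), and (f), fact (1) comes from the work of Jacobsson, Kustin,
and Miller \cite{JKM} and of Avramov, Kustin, and Miller \cite[6.4]{AKM}; see
\cite[1.8]{Av:golod}. Fact (2) is due to Avramov \cite[3.1]{Av:msri}; see also
\cite[\S4.1]{SG}.

In case (c) both facts come from Kustin and Palmer Slattery \cite{KP}. For (1) see
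\cite[4.2]{KP}, and also the list in \cite[\S2]{LM}. As to (2), the rings of types
$\mathbf B[t]$, $\mathbf C[t]$, and $\mathbf C^\star$ deform to rings satisfying (a),
by \cite[1.2 and 1.3]{KP}. For the other types $Q'=Q$ works, by the formulas for the
common denominator in \cite[Table 2 and proof of 4.2]{KP}; compare \cite[5.2]{KP}.

In cases (d) and (g), fact (1) holds with $q=2$ and $q=1$, respectively; see
\cite[1.8]{Av:golod}. For (2), take $Q'=P$ if $Q$ is a complete intersection. If $Q$
is Golod and not a complete intersection, take $Q'=Q$: here $h_1$ is the minimal
number of generators of $J$, so \eqref{eq:denominator} gives $d(1)\le1-h_1<0$.
\end{chunk}

\begin{chunk}\emph{Proof of Theorem} \ref{thm:main}.
\label{pf:main}
We start with the usual extension of the residue field. Choose $\wh Q\cong P/J$ as in
\ref{ch:terms}, exhibiting the links in cases (e) and (f). There is a flat local
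homomorphism from $P$ to a complete regular local ring $\wt P$ whose closed fiber is
an algebraically closed field; see \cite[IX, Appendice]{Bo}. Set
$\wt Q=\wt P/J\wt P$.

The map $Q\to\wt Q$ is flat and its closed fiber is a field. It therefore preserves
dimension, depth, embedding dimension, multiplicity, and the Gorenstein, Golod, and
(almost) complete intersection properties. Links are preserved because $P\to\wt P$
is flat. So $\wt Q$ satisfies the same condition as $Q$. Moreover,
$R'\otimes_Q\wt Q\twoheadleftarrow\wt Q$ is a deformation, and $R'\otimes_Q\wt Q$ is
flat over $R'$, hence of finite flat dimension over $R$. We may thus assume that $Q$
is complete with algebraically closed residue field.

By Corollary~\ref{cor:criterion} it remains to check (G1) and (G2) for $Q$. In cases
(a) through (g) they follow from \ref{ch:structure} and Propositions~\ref{prop:G1}
and~\ref{prop:G2}. In case (h), either $Q$ satisfies (a) or
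Proposition~\ref{prop:short} applies.
\qed
\end{chunk}

\end{document}
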